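# The Briançon–Skoda theorem by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Briançon–Skoda theorem in its $L^2$ form, for all ideals of holomorphic germs and all powers. We interpolate on the fibres of a finite map and estimate the interpolant by the change of variables formula. The proof uses no $\bar\partial$-equation, integral representation in several variables, duality, resolution of singularities or positive characteristic.

## 1. Introduction

Let $\mathcal O$ be the ring of germs of holomorphic functions at $0\in\mathbb C^n$, with maximal ideal $\mathfrak m$. Let $I=(f_1,\dots,f_m)$ be a nonzero ideal. Put $f=(f_1,\dots,f_m)$ and $\mu=\min(m,n)$. Norms are Euclidean, and $dV$ is Lebesgue measure.

**Theorem.** *Let $l\ge1$ be an integer and let $\phi\in\mathcal O$. Suppose that*
$$\int_U|\phi|^2\,|f|^{-2(\mu+l-1+\varepsilon)}\,dV<\infty \tag{1}$$
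*for some $\varepsilon>0$ and some neighbourhood $U$ of $0$. Then $\phi\in I^l$.*

**Corollary.** *For all $l\geq 1$ we have $\overline{I^{\mu+l-1}}\subset I^l$, where the bar denotes integral closure.*

These are Theorems 1.2 and 1.1 of Sznajdman [Sz].

### Previous proofs

Briançon and Skoda [BS] deduced both statements from Skoda's division theorem [Sk], which rests on $L^2$ estimates for $\bar\partial$. Division theorems of this type also follow from the Ohsawa–Takegoshi theorem [O] and from positivity of direct images [Al]. The geometric proof [La, §9.6] uses resolution of singularities and a vanishing theorem. The proofs by residue currents [BGVY, An] also use resolution.

The most elementary proof of the Theorem that I know is Sznajdman's. It combines Berndtsson's weighted division formula, a regularization argument, an integrability estimate of Chern–Levine–Nirenberg type, and the existence of reductions.

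The Corollary also has algebraic proofs, valid in other rings.

- Lipman and Teissier [LT] started from a simple argument with residues and local duality for ideals generated by a system of parameters. Lipman and Sathaye [LS] treated all ideals in regular rings through their Jacobian theorem.
- The tight closure proof [HH] is very short in characteristic $p$, but must then be transferred to characteristic zero; see also [Sc].
- Ma, McDonald, R.G. and Schwede [MMRS] recently gave a short argument with the Buchsbaum–Eisenbud complex on a blowup $Y\to\operatorname{Spec}R$. It gives the Corollary once one knows that $R\to\mathbf R\Gamma(Y,\mathcal O_Y)$ splits for regular $R$.

### What is new

The statements are classical; the contribution is the proof. We replace $f$ by a finite map
$$F(z)=(z_1^N,\dots,z_n^N)+Af(z),$$
where $A$ is a constant matrix, and write $\phi(z)=\Phi(z,F(z))$ by Lagrange interpolation on the fibres of $F$. Two observations then replace the machinery above.

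1. The only denominator in the interpolation formula is the Jacobian of $F$. It cancels when $|\Phi|^2$ is estimated by change of variables. Thus (1) can be used directly, and no singular integral remains to be estimated.
2. The numerator contains a determinant which is small because $\operatorname{rank}A\le\mu$. This gives the exponent $\min(m,n)$ in one argument, whether or not $I$ is $\mathfrak m$-primary or a complete intersection.

I have not found this proof in the literature, but it has classical antecedents. The interpolation formula goes back to Jacobi and Kronecker, and its Taylor expansion is the Bergman–Weil expansion. Estimating its coefficients is in the spirit of the residue argument of [LT]. Step 1 below is a case of the existence of reductions [NR], proved here by counting coefficients. Approximating $I$ by $\mathfrak m$-primary ideals is a standard device.

### Prerequisites

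The proof of the Theorem uses three textbook facts.

**(A) Proper maps are branched coverings** [R, §15.1]. If $F:W\to B$ is a proper holomorphic map between domains in $\mathbb C^n$, its critical values form a nowhere dense analytic set $S\subset B$. Over $B\setminus S$ it is a covering with a finite number $s\geq1$ of sheets.

**(B) Removable singularities.** A function that is holomorphic and square integrable off a nowhere dense analytic set extends holomorphically across it.

To recall why, choose local coordinates $(x_1,x')$ in which the set misses $\{|x_1|=\rho\}$ for small $x'$. For almost every $x'$, the finitely many singularities in $|x_1|<\rho$ are square integrable, hence removable by Laurent expansion. So the Cauchy integral over $|x_1|=\rho$ is the extension.

**(C) Krull's intersection theorem** [M, Theorem 8.10]. Every ideal $\mathfrak a$ of the Noetherian local ring $\mathcal O$ satisfies $\bigcap_M(\mathfrak a+\mathfrak m^M)=\mathfrak a$.

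Section 2 is the whole proof of the Theorem. An optional appendix shows that (A) and (B) can be replaced by a little polynomial algebra.

## 2. Proof of the Theorem

We may assume $f(0)=0$, since otherwise $I=\mathcal O$. By (C), it suffices to fix $M\ge1$ and prove
$$\phi\in I^l+\mathfrak m^M. \tag{2}$$
Fix an integer $N\ge M$ with $N\varepsilon\ge M+n$. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on all the fixed data, including $N$.

### Step 1. A finite map

*There is a constant $n\times m$ matrix $A$ such that $F(z)=(z_1^N,\dots,z_n^N)+Af(z)$ satisfies*
$$|z|^N+|f(z)|\lesssim|F(z)|\quad\text{near }0. \tag{3}$$

Let $g=(g_1,\dots,g_\nu)$ be any tuple in $\mathfrak m$ with $\nu>n$ and $|z|^N\lesssim|g|$. We claim that, for some $a\in\mathbb C^{\nu-1}$, the shorter tuple $g'=(g_i-a_ig_\nu)_{i<\nu}$ satisfies $|g|\lesssim|g'|$ near $0$. Applying the claim $m$ times, starting from $(z_1^N,\dots,z_n^N,f_1,\dots,f_m)$, produces $F$.

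Since $\nu>n$, for large $d$ we have
$$\binom{d+\nu}{\nu}>\binom{Nd+n}{n}=\dim\mathcal O/\mathfrak m^{Nd+1}.$$
Hence some nonzero polynomial $P$ of degree at most $d$ has $P(g)\in\mathfrak m^{Nd+1}$. In particular $P(g)=o(|g|^d)$ as $z\to0$. Let $Q$ be the lowest nonzero homogeneous part of $P$, of degree $b\le d$. Then
$$Q(g)=P(g)+O(|g|^{b+1})=o(|g|^b),$$
so $Q(g/|g|)\to0$ as $z\to0$.

Choose $a$ with $Q(a,1)\ne0$. If $|g'|/|g|\to0$ along a sequence $z\to0$, then a subsequence of $g/|g|$ converges to a nonzero multiple of $(a,1)$. But $Q$ does not vanish there. This contradiction proves the claim.

### Step 2. Interpolation on the fibres

Shrink $U$ to a ball centred at $0$ such that $f$ and $\phi$ are holomorphic near $\overline U$ and (3) holds on $\overline U$. Let $F'$ be the Jacobian matrix of $F$, and let $J=\det F'$. For $\zeta,z\in U$ put
$$H(\zeta,z)=\int_0^1F'\big(z+\theta(\zeta-z)\big)\,d\theta,\qquad \Delta=\det H.$$
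Since $F(\zeta)-F(z)=H(\zeta,z)(\zeta-z)$, we have
$$\Delta(z,z)=J(z),\qquad \Delta(\zeta,z)=0\ \text{ if } F(\zeta)=F(z)\text{ and }\zeta\ne z. \tag{4}$$

By the form of $F$, the matrix $H$ is a sum of two matrices. The first is diagonal, with entries $O\big((|\zeta|+|z|)^{N-1}\big)$. The second is $A$ times a bounded matrix, so it has rank at most $\mu$. Expand $\det H$ by linearity in each row. Terms with more than $\mu$ rows from the second matrix vanish, so
$$|\Delta(\zeta,z)|\lesssim(|\zeta|+|z|)^{(N-1)(n-\mu)}. \tag{5}$$

Let $B$ be the ball $\{|w|<\min_{\partial U}|F|\}$, and let $W$ be the component of $U\cap F^{-1}(B)$ containing $0$. Then $F:W\to B$ is proper. With $S$ and $s$ as in (A), define a holomorphic function on $W\times(B\setminus S)$ by
$$\Phi(z,w)=\sum_{\zeta\in W,\ F(\zeta)=w}\phi(\zeta)\,\frac{\Delta(\zeta,z)}{J(\zeta)}. \tag{6}$$

By Cauchy–Schwarz, $|\Phi|^2\le s\sum|\phi\Delta|^2/|J|^2$. The real Jacobian of $F$ is $|J|^2$, and $S$ has measure zero. So the substitution $w=F(\zeta)$ gives, for every $z\in W$ and every open $E\subset B$,
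$$\int_E|\Phi(z,w)|^2\,dV(w)\le s\int_{W\cap F^{-1}(E)}|\phi(\zeta)\Delta(\zeta,z)|^2\,dV(\zeta). \tag{7}$$

As $\phi\Delta$ is bounded, the case $E=B$ shows that $\Phi\in L^2(W\times B)$. By (B), $\Phi$ extends holomorphically to $W\times B$. By (4),
$$\Phi(z,F(z))=\phi(z) \tag{8}$$
on the nonempty open set $W\setminus F^{-1}(S)$, and hence on all of $W$.

### Step 3. The Taylor coefficients

Write $\Phi(z,w)=\sum_\alpha c_\alpha(z)w^\alpha$. *We show that $c_\alpha\in\mathfrak m^M$ whenever $|\alpha|<l$.*

Take a small $z\ne0$, and put $r=|z|<1$ and $t=r^N$. If $\zeta\in W$ and $|F(\zeta)|<t$, then (3) gives $|f(\zeta)|\lesssim t$ and $|\zeta|\lesssim r$. For such $\zeta$, (5) gives
$$|\Delta(\zeta,z)|\lesssim (t/r)^{n-\mu}\le r^{-n}t^{n-\mu}.$$
By (1), the integral of $|\phi|^2$ over the set of these $\zeta$ is $\lesssim t^{2(\mu+l-1+\varepsilon)}$. Therefore (7) yields
$$\int_{|w|<t}|\Phi(z,w)|^2\,dV(w)\lesssim r^{-2n}\,t^{2(n+l-1+\varepsilon)}. \tag{9}$$

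The monomials $w^\alpha$ are orthogonal on the ball $|w|<t$, with squared norms $\kappa_\alpha t^{2(n+|\alpha|)}$ for constants $\kappa_\alpha>0$. So the left side of (9) is at least $\kappa_\alpha|c_\alpha(z)|^2t^{2(n+|\alpha|)}$. For $|\alpha|\le l-1$ we obtain
$$|c_\alpha(z)|\lesssim r^{-n}t^{\varepsilon}=|z|^{N\varepsilon-n}\le|z|^M.$$
Thus $c_\alpha\in\mathfrak m^M$.

Consequently the germ of $\Phi$ lies in the ideal $(z_1,\dots,z_n)^M+(w_1,\dots,w_n)^l$. By (8),
$$\phi\in\mathfrak m^M+(F_1,\dots,F_n)^l.$$
Each $F_i$ lies in $I+\mathfrak m^N$, and $N\ge M$. This proves (2), and hence the Theorem. ∎

## 3. Proof of the Corollary

This deduction is standard (compare [Sz]); we include it for completeness. Again assume $f(0)=0$. Let $k=\mu+l-1$ and $\phi\in\overline{I^k}$. An equation of integral dependence gives $|\phi|\lesssim|f|^k$. So (1) holds as soon as $|f|^{-2\varepsilon}$ is integrable near $0$.

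After a linear change of coordinates, a nonzero $f_j$ is a unit times a Weierstrass polynomial $\prod_{i=1}^d(z_1-a_i(z'))$. Then
$$|f|^{-1/d}\lesssim\prod_{i=1}^d|z_1-a_i(z')|^{-1/d}\le\sum_{i=1}^d|z_1-a_i(z')|^{-1}.$$
The integral of the right side over a disc in $z_1$ is bounded independently of $z'$. By Fubini's theorem, $\varepsilon=1/(2d)$ works. ∎

## Appendix. Avoiding (A) and (B)

This appendix is not needed above. It replaces (A) and (B) by Hilbert's Nullstellensatz and Sard's theorem, by means of the classical Euler–Jacobi formula, which we prove.

Apply Step 1 to the Taylor polynomials of the $f_j$ of degree less than $N$. These differ from the $f_j$ by elements of $\mathfrak m^N$, so (3), (5) and $F_i\in I+\mathfrak m^N$ still hold. Now $F$ and $\Delta$ are polynomials, and (4) holds on all of $\mathbb C^n$. Moreover $F_i=z_i^N+(\text{terms of lower degree})$. Hence $F:\mathbb C^n\to\mathbb C^n$ is proper, $J\not\equiv0$, and the products $F^\alpha z^\beta$ with $0\le\beta_i<N$ form a basis of $\mathbb C[z]$.

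**The sum over a fibre is a polynomial.** Let $\gamma=(N-1,\dots,N-1)$. Define a linear map $\tau:\mathbb C[z]\to\mathbb C[w]$ by sending $F^\alpha z^\beta$ to $w^\alpha$ if $\beta=\gamma$, and to $0$ otherwise. As a polynomial in $z$, $\Delta(\zeta,z)$ is $z^\gamma$ plus terms of lower degree. So $\tau(\Delta(\zeta,\cdot))=1$.

Fix $w$. The functional $q\mapsto\tau(q)(w)$ factors through
$$R=\mathbb C[z]/(F_1-w_1,\dots,F_n-w_n).$$
Since $\dim_{\mathbb C} R\le N^n$, the fibre $X=F^{-1}(w)$ has at most $N^n$ points.

Suppose that $w$ is a regular value, and put $e_\zeta=\Delta(\zeta,\cdot)/J(\zeta)$ for $\zeta\in X$. Cramer's rule, applied to $H(\zeta,z)(\zeta-z)=w-F(z)$, gives $qe_\zeta=q(\zeta)e_\zeta$ in $R$ for every polynomial $q$. By (4), $e=\sum e_\zeta$ equals $1$ on $X$. So $e^2=e$ in $R$, and $e$ is a unit by the Nullstellensatz. Thus $e=1$, and $q=\sum q(\zeta)e_\zeta$ in $R$. Applying the functional gives
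$$\sum_{F(\zeta)=w}\frac{q(\zeta)}{J(\zeta)}=\tau(q)(w).$$

Hence, if $\phi$ is replaced by a polynomial $\psi$, the sum (6) over the entire fibre is a polynomial in $(z,w)$. The critical values have measure zero by Sard's theorem. So (7) and (8) hold for $\psi$, with $W=B=\mathbb C^n$ and $s=N^n$.

**The choice of $\psi$.** Choose a polynomial $v$ with $v(0)=1$ that vanishes at the other zeros of $F$. By the Nullstellensatz, for some $L$ every $(vz_i)^L$ lies in $(F_1,\dots,F_n)\mathbb C[z]$. So $|v|^L\lesssim|F|$ on $\{|F|\le1\}\setminus U$.

Take an integer $K\ge n+l-1+\varepsilon$, and let $\psi$ be $v^{LK}$ times the Taylor polynomial of $\phi$ of degree $NK$. Then
$$|\psi|\lesssim|\phi|+|F|^K\ \text{ on }U,\qquad |\psi|\lesssim|F|^K\ \text{ on }\{|F|\le1\}\setminus U.$$
For $E=\{|w|<t\}$, the terms $|F|^K$ contribute $O(t^{2K})$ to the right side of (7). So (9) still holds, and Step 3 gives $\psi\in I^l+\mathfrak m^M$. Since $v$ is a unit of $\mathcal O$ and $\psi\equiv v^{LK}\phi \pmod{\mathfrak m^M}$, we obtain (2).
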